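\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\SSS}{\mathcal S}
\newcommand{\FF}{\mathcal F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\lp}{loop}
\DeclareMathOperator{\CR}{cr}

\begin{document}

\title{Chasing three convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three convex sets are as hard to chase as all convex sets together.

An online player is repeatedly sent into convex subsets of a $d$-dimensional normed space and pays for the distance travelled. The best competitive ratio is known to be of order $d$. If only two different sets are ever requested, it is bounded by an absolute constant.

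We prove that three sets, known to the player in advance, already force the order $d$ in every norm. One polytope and two hyperplanes suffice. We also settle the corresponding problem on $n$-point metric spaces: the worst ratio for three sets is $\Theta(n)$ for deterministic and $\Theta(\log^2 n)$ for randomized algorithms, just as for arbitrary requests.
\end{abstract}

\maketitle

\section*{Introduction}

Let $Y$ be a metric space with a base point $o$, and let $\mathcal R$ be a family of its subsets. A player starts at $y_0=o$ and receives requests $R_1,R_2,\dots\in\mathcal R$ one at a time. An \emph{online algorithm} answers $R_t$ by a point $y_t\in R_t$ that depends only on $R_1,\dots,R_t$. Its cost on the word $\sigma=R_1\cdots R_T$ is
$$
\cost(\sigma)=\sum_{t=1}^T\dist(y_{t-1},y_t).
$$
Let $\opt(\sigma)$ be the least cost of a player who knows $\sigma$ beforehand. The algorithm is \emph{$\rho$-competitive} if there is a constant $b$ such that
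\begin{equation}\label{comp}
\cost(\sigma)\le\rho\opt(\sigma)+b\quad\text{for all words }\sigma .
\end{equation}
For a randomized algorithm the cost is replaced by its expectation; the word does not depend on the random choices. The \emph{competitive ratio} of $\mathcal R$ is the infimum of the attainable $\rho$. In the variant with \emph{cost functions}, a request is a function $f_t\ge0$ on $Y$, the point $y_t$ is arbitrary, and the player pays $f_t(y_t)$ in addition to the movement.

For unrestricted requests the order of the ratio is known. Let $X$ be a normed space of dimension $d$ and let $o=0$. Denote by $\CR(X)$ the infimum of those $\rho$ for which some deterministic algorithm satisfies (\ref{comp}) with $b=0$ on all words of closed convex sets. This is the convex body chasing problem of Friedman and Linial \cite{FL}. Finiteness of the ratio was proved in \cite{BLLS}, and linear upper bounds in \cite{AGGT,S}. We use the following two results: there is an absolute constant $c>0$ such that every such $X$ satisfies
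\begin{equation}\label{known}
cd\le\CR(X)\le d.
\end{equation}
The upper bound is due to Sellke \cite{S}, who also obtained the ratio $d+1$ for convex cost functions. The lower bound is a recent theorem of Christianson \cite{C}. On a metric space with $n$ points, even for cost functions, the deterministic ratio is at most $2n-1$ \cite{BLS} and the randomized one is $O(\log^2n)$ \cite{BCLL}. Both orders are attained by set requests \cite{MMS,BCR}.

Bubeck and Rabani \cite{BR} proposed to measure the difficulty of such a problem by the number $m$ of different requests. For two cost functions they proved a deterministic lower bound $\Omega(n)$ and a randomized lower bound $\Omega(\log n)$. For sets they found that a small $m$ does help: on hierarchically separated trees of a fixed depth the ratio is bounded in terms of $m$. On deeper trees they obtained the lower bound $\Omega(\log n)$ with six sets. Gan, Sun and Umboh \cite[Theorem~1.5]{GSU} recently obtained the randomized lower bound $\Omega(\log n)$ with three sets.

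These results leave two questions. How large can the ratio be for a fixed $m$? And if the $m$ sets are convex, is it smaller than in (\ref{known}), perhaps even independent of the dimension? We know of no earlier bound of the right order in the convex case. In this paper we answer both questions: from $m=3$ on, the restriction does not lower the worst-case order at all.

Here is a summary. All the lower bounds allow an arbitrary constant $b$, and the algorithm knows the $m$ requests in advance.
\begin{enumerate}
\item[(a)] In every normed space of dimension $d\ge3$, the worst ratio for three convex sets is $\Theta(d)$. Two of the sets can be prescribed hyperplanes and the third a polytope. In $\ell_\infty^d$ the worst ratio lies between $d-2$ and $d$.
\item[(b)] Three affine subspaces of $\ell_p^d$ can force the ratio $\Omega(d^{1-1/p})$.
\item[(c)] On $n$-point metric spaces, the worst ratio for three sets is $\Theta(n)$ for deterministic and $\Theta(\log^2n)$ for randomized algorithms.
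\item[(d)] The orders in (a) and (c) are also forced by two cost functions, which are convex in the case of (a).
\end{enumerate}
Statement (a) is Theorem~\ref{convex} together with Corollary~\ref{linear}. The theorem is an exact comparison: three sets in $Y$ are at least as hard as all convex sets in any subspace of codimension two. Statement (b) is Theorem~\ref{affine}; it has the right order for $p=\infty$, while for three affine subspaces of a Euclidean space we do not close the gap between $\sqrt d$ and $d$. Statements (c) and (d) are Corollaries~\ref{npoints} and~\ref{twofun}.

The proofs rest on a separation of scales. Paszkiewicz \cite{P} and Kopeck\'a and M\"uller \cite{KM} used long alternations between almost coinciding subspaces to make a few orthogonal projections imitate many. Two geometric progressions running in opposite directions appear in the lower bounds of \cite{BR} for two cost functions, and \cite{GSU} adapts one of these bounds to three sets by means of clusters of three points. We use these ideas. What we add is that three sets can imitate an arbitrary finite family without any loss in the ratio, and that they can be convex if the family is.

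The paper is organized as follows. In Section~\ref{traps} we express a lower bound by a finite set of words, which we call a trap. In Section~\ref{imit} we give a criterion for transferring a trap to three sets. We verify the criterion in normed spaces in Section~\ref{normed} and in finite spaces in Section~\ref{finite}, where we also treat cost functions. Section~\ref{examples} shows that the requests in (a) cannot be made much simpler. Two standard compactness arguments are postponed to Section~\ref{appen}.

{\bf Notation.} All our spaces are finite metric spaces or finite-dimensional real normed spaces, and all requested sets are nonempty and closed. Hence nearest points and optimal paths exist. Words are finite and nonempty, and $W^L$ is the concatenation of $L$ copies of $W$. A path $y_1,\dots,y_T$ \emph{serves} $R_1\cdots R_T$ if $y_t\in R_t$ for all $t$. Its length is the sum of the distances between consecutive points. We always assume $\rho>0$, and we write $[N]=\{1,\dots,N\}$.

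If the requests are convex, replacing every answer by its expectation turns a competitive randomized algorithm into a deterministic one of no larger cost. In normed spaces we therefore consider only deterministic algorithms. In finite spaces each statement about algorithms has a deterministic and a randomized reading, and the proofs cover both.

\section{Traps}\label{traps}

Our imitation makes a small error on every request. To keep the total error small we need hard words of bounded length. To defeat the constant $b$ we need to be able to repeat them.

Given an algorithm and a word $\sigma$, let $\len(\sigma)$ be the length of the path $y_1,\dots,y_T$ of its answers, or the expected length if the algorithm is randomized. The first move is not counted. Let $\lp(\sigma)$ be the least length of a closed path $o,x_1,\dots,x_T,o$ such that $x_1,\dots,x_T$ serves $\sigma$.

A finite set $\SSS$ of words is a \emph{$\rho$-trap} if there is $\delta>0$ such that for every algorithm some $\sigma\in\SSS$ satisfies
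\begin{equation}\label{trap}
\len(\sigma)\ge\rho\lp(\sigma)+\delta .
\end{equation}
A trap remains a trap when the ambient space is enlarged isometrically.

\begin{lemma}\label{repeat}
Let $\SSS$ be a $\rho$-trap. For every algorithm and every $b$ there is a concatenation of words of $\SSS$ which violates {\rm(\ref{comp})}.
\end{lemma}
\begin{proof}
The behavior of an algorithm after a fixed initial word is again an algorithm. We can thus choose $\sigma_1,\sigma_2,\dots\in\SSS$ inductively so that (\ref{trap}) holds for $\sigma_j$ and the behavior after $\sigma_1\cdots\sigma_{j-1}$. Closed paths through $o$ can be concatenated, so
$$
\cost(\sigma_1\cdots\sigma_k)\ge\rho\sum_{j=1}^k\lp(\sigma_j)+k\delta\ge\rho\opt(\sigma_1\cdots\sigma_k)+k\delta .
$$
It remains to take $k>b/\delta$.
\end{proof}

In a finite space, traps exist for every $\rho$ below the competitive ratio; see Lemma~\ref{fintrap}. In a normed space, the return to $o$ could cost as much as the word itself. Random reflections make it negligible.

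\begin{proposition}\label{polytrap}
Let $X$ be a finite-dimensional normed space and let $\rho<\CR(X)$. Then there is a $\rho$-trap whose letters are polytopes in $X$.
\end{proposition}
\begin{proof}
By Lemma~\ref{minimax} there are $\gamma>0$ and a random word $\sigma$ of closed convex sets, taking finitely many values, such that every algorithm satisfies
\begin{equation}\label{yao}
\EE\cost(\sigma)\ge\rho\,\EE\opt(\sigma)+\gamma .
\end{equation}
For each value of $\sigma$ fix an optimal path from $0$, and denote its endpoint by $e(\sigma)$.

Let $\sigma_1,\dots,\sigma_k$ be copies of $\sigma$ and let $\theta_1,\dots,\theta_k$ be uniform random signs, all independent. Put $S_0=0$ and $S_j=S_{j-1}+\theta_je(\sigma_j)$. Define a random word $\tau$ consisting of $k$ phases. The $j$-th phase is the request $\{S_{j-1}\}$ followed by the images of the letters of $\sigma_j$ under the isometry $x\mapsto S_{j-1}+\theta_jx$.

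Fix an algorithm, and condition on $\theta_j$ and on all the variables with smaller indices. The $j$-th phase begins with the answer $S_{j-1}$. Pulled back by the isometry, the subsequent answers form an algorithm starting at $0$, while $\sigma_j$ still has the distribution of $\sigma$. By (\ref{yao}),
$$
\EE\len(\tau)\ge k\rho\,\EE\opt(\sigma)+k\gamma .
$$
The images of the fixed optimal paths join into a path from $0$ to $S_k$ which serves $\tau$. Hence
$$
\EE\lp(\tau)\le k\,\EE\opt(\sigma)+\EE\|S_k\| .
$$
Comparing the norm with a Euclidean one gives $\EE\|S_k\|=O(\sqrt k)$. For a large $k$, independent of the algorithm, we get $\EE[\len(\tau)-\rho\lp(\tau)]\ge1$. The finitely many values of $\tau$ thus form a $\rho$-trap.

For each word of this trap fix a closed path realizing $\lp$, and let $Z$ be the finite set of all points of these paths. Replace every letter $K$ by the nonempty polytope $K'=\conv(K\cap Z)\subset K$. This does not increase $\lp$. An algorithm for the new letters gives an algorithm for the old ones, which answers $K$ as if it were $K'$. Hence the new words form a $\rho$-trap too.
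\end{proof}

\section{Three sets imitate many}\label{imit}

Suppose $A$, $B$ and $C$ almost coincide in a large region. A single pair of requests $BA$ or $CA$ is then cheap everywhere in that region. A long repetition is cheap only at those points of $A$ which are exceptionally close to $B$, or to $C$. The numbers of repetitions thus select a part of $A$. The next lemma makes this precise.

\begin{lemma}\label{penalty}
Let $A,B,C\subset Y$, let $r$ and $L$ be positive integers, and put
$$
W=\bigl((BA)^rCA\bigr)^L,\qquad \pi(z)=L\bigl(r\dist(z,B)+\dist(z,C)\bigr).
$$
\begin{enumerate}
\item[(i)] For every $z\in A$, the word $W$ can be served from $z$, ending at $z$, at the cost $2\pi(z)$.
\item[(ii)] Every path of length $\ell$ which serves $W$ contains a point $z\in A$ with $\pi(z)\le2\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), answer $A$ by $z$, and answer $B$ and $C$ by their points nearest to $z$.

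For (ii), one of the $L$ blocks $(BA)^rCA$ is served by a subpath of length $\ell_0\le\ell/L$. In this block one of the $r$ steps from $B$ to $A$ has length at most $\ell_0/r$. Let $z\in A$ be its endpoint, so that $r\dist(z,B)\le\ell_0$. The subpath later visits $C$, hence $\dist(z,C)\le\ell_0$. Thus $\pi(z)\le2L\ell_0\le2\ell$.
\end{proof}

We call a trap \emph{paired} if all its words are concatenations of the pairs $BA$ and $CA$.

\begin{proposition}\label{transfer}
Let $\SSS$ be a $\rho$-trap with letters $K_1,\dots,K_N$ in a space $M$. There are a finite set $Z\subset M$ and $\eps>0$ with the following property.

Let $Y$ contain $M$ isometrically, with the same base point, and let $A,B,C\subset Y$. Suppose that for every $i\in[N]$ there are positive integers $r_i$ and $L_i$ such that the function
$$
\pi_i(z)=L_i\bigl(r_i\dist(z,B)+\dist(z,C)\bigr)
$$
satisfies the conditions
\begin{enumerate}
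\item[(i)] for every $x\in K_i\cap Z$ there is $z\in A$ with $\dist(x,z)+\pi_i(z)\le\eps$;
\item[(ii)] $\dist(z,K_i)\le\eps\pi_i(z)$ for every $z\in A$.
\end{enumerate}
Then $A,B,C$ admit a paired $\rho$-trap.
\end{proposition}
\begin{proof}
For each $\sigma\in\SSS$ fix a closed path realizing $\lp(\sigma)$, and let $Z$ consist of the points of these paths. Let $T$ be the largest number of letters in a word of $\SSS$, and let $\delta$ be as in (\ref{trap}). Since $\SSS$ is finite, we can choose $\eps>0$ so that
\begin{equation}\label{epsilon}
\frac{\rho\lp(\sigma)+\delta}{1+4\eps}\ge\rho\bigl(\lp(\sigma)+2\eps T\bigr)+\frac\delta2
\quad\text{for all }\sigma\in\SSS .
\end{equation}
Put $W_i=((BA)^{r_i}CA)^{L_i}$, and let $\hat\sigma$ arise from $\sigma$ by substituting $W_i$ for each $K_i$. We show that $\{\hat\sigma:\sigma\in\SSS\}$ is a $\rho$-trap.

Whenever the fixed closed path for $\sigma$ answers $K_i$ by $x$, take $z$ from (i). Go from $x$ to $z$, serve $W_i$ as in Lemma~\ref{penalty}(i), and return to $x$. This detour costs at most $2\eps$. Therefore
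\begin{equation}\label{upper}
\lp(\hat\sigma)\le\lp(\sigma)+2\eps T .
\end{equation}

Now let an algorithm for $A,B,C$ be given. We derive from it an algorithm for $K_1,\dots,K_N$. If the $t$-th request is $K_i$, we feed the whole word $W_i$ to the given algorithm, which serves it by a subpath of some length $\ell_t$. By Lemma~\ref{penalty}(ii) and assumption (ii), this subpath contains a point $z_t$ with $\dist(z_t,K_i)\le2\eps\ell_t$. We take the first such point and answer by a point $x_t\in K_i$ nearest to it. The derived algorithm is online, and
$$
\sum_{t\ge2}\dist(x_{t-1},x_t)\le\sum_{t\ge2}\dist(z_{t-1},z_t)+4\eps\sum_{t\ge1}\ell_t .
$$
The subpaths are disjoint and follow each other in order. Hence each of the two sums on the right is at most the length of the whole path of the given algorithm. If $\len'$ refers to the derived algorithm, we obtain
$$
\len'(\sigma)\le(1+4\eps)\len(\hat\sigma).
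$$
Choose $\sigma\in\SSS$ with $\len'(\sigma)\ge\rho\lp(\sigma)+\delta$. Then (\ref{epsilon}) and (\ref{upper}) give $\len(\hat\sigma)\ge\rho\lp(\hat\sigma)+\delta/2$.
\end{proof}

All our applications use the same scales. Given $N$, take a large integer $s$, put $q=s^2$, and for $i,j\in[N]$ define
\begin{equation}\label{scales}
a_j=q^{-N-1-j},\quad b_j=q^{-N-1+j},\quad r_i=q^{2i},\quad L_i=sq^{N+1-i}.
\end{equation}
Then $0<a_j\le b_j\le1/s$ and
\begin{equation}\label{products}
L_ir_ia_j=sq^{i-j},\qquad L_ib_j=sq^{j-i}.
\end{equation}
Both products equal $s$ if $j=i$. The first is at most $1/s$ if $j>i$, and the second is at most $1/s$ if $j<i$. Since $L_i\ge s$, we also have
\begin{equation}\label{close}
\dist(z,B)+\dist(z,C)\le\pi_i(z)/s\quad\text{for all }z\in Y.
\end{equation}
The resulting words are very long. We make no claim about short request sequences.

\section{Three sets in a normed space}\label{normed}

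To imitate polytopes $K_1,\dots,K_N$, we shift each of them by a tiny vector in two additional dimensions and take the convex hull. The shifts lie on a hyperbola, and the two hyperplanes correspond to its asymptotes.

\begin{theorem}\label{convex}
Let $Y$ be a normed space of finite dimension $d\ge3$. Let $B$ and $C$ be two distinct hyperplanes through the origin, and let $X=B\cap C$. For every $\rho<\CR(X)$ there is a polytope $A\subset Y$ such that $A,B,C$ admit a paired $\rho$-trap. In particular, no algorithm for these three sets, deterministic or randomized, is $\rho$-competitive.
\end{theorem}
\begin{proof}
Proposition~\ref{polytrap} provides a $\rho$-trap whose letters are polytopes $K_1,\dots,K_N\subset X$. Let $D$ be the diameter of their union, and let $\eps$ be given by Proposition~\ref{transfer} for $M=X$.

Write $B=\ker\varphi$ and $C=\ker\psi$ with functionals of norm one, so that $\dist(z,B)=|\varphi(z)|$ and $\dist(z,C)=|\psi(z)|$. Choose $u,u'\in Y$ with
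$$
\varphi(u)=\psi(u')=1,\qquad \varphi(u')=\psi(u)=0,
$$
and put $\kappa=\|u\|+\|u'\|$. With the scales (\ref{scales}), define
$$
p_j=\frac{a_ju+b_ju'}{q},\qquad A=\conv\bigcup_{j=1}^N(K_j+p_j).
$$
This is a polytope. Every $z\in A$ can be written as $z=\sum_j\lambda_j(x_j+p_j)$, where $x_j\in K_j$, $\lambda_j\ge0$ and $\sum_j\lambda_j=1$. The functionals $\varphi$ and $\psi$ vanish on $X$ and are positive on $A$. Hence (\ref{products}) yields
\begin{equation}\label{pi}
\pi_i(z)=\frac1s\sum_{j=1}^N\lambda_j\bigl(q^{i-j}+q^{j-i}\bigr)\ge s(1-\lambda_i).
\end{equation}

If $x\in K_i$, then $z=x+p_i\in A$ satisfies $\|z-x\|\le\kappa/s$ and $\pi_i(z)=2/s$. This is condition (i) of Proposition~\ref{transfer}, provided $(\kappa+2)/s\le\eps$.

For a general $z\in A$ we have $\sum_j\lambda_jp_j=\varphi(z)u+\psi(z)u'$. By (\ref{pi}) and (\ref{close}),
$$
\dist(z,K_i)\le\|z-x_i\|\le(1-\lambda_i)D+\kappa\bigl(\varphi(z)+\psi(z)\bigr)\le\frac{D+\kappa}{s}\,\pi_i(z).
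$$
This is condition (ii), provided $(D+\kappa)/s\le\eps$. Since $D$, $\kappa$ and $\eps$ do not depend on $s$, Proposition~\ref{transfer} applies for large $s$. The last assertion follows from Lemma~\ref{repeat}.
\end{proof}

Denote by $\CR_3(Y)$ the supremum of the competitive ratios of all triples of closed convex subsets of $Y$.

\begin{corollary}\label{linear}
Let $Y$ be a normed space of finite dimension $d\ge3$, and let $X$ be any subspace of codimension two. Then
$$
c(d-2)\le\CR(X)\le\CR_3(Y)\le\CR(Y)\le d,
$$
where $c>0$ is an absolute constant. Moreover, $\CR_3(\ell_\infty^d)\ge d-2$.
\end{corollary}
\begin{proof}
The chain of inequalities follows from Theorem~\ref{convex} and (\ref{known}). For the last assertion we recall the classical argument showing that $\CR(\ell_\infty^k)\ge k$; compare \cite{FL}. At time $t\in[k]$ request the hyperplane $\{x:x(t)=\theta_t\}$, with the sign $\theta_t$ chosen so that $\theta_ty_{t-1}(t)\le0$. The algorithm pays at least $1$ for each request, whereas moving directly to $(\theta_1,\dots,\theta_k)$ costs $1$ in total.
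\end{proof}

The polytope can be replaced by an affine subspace if we spend two additional dimensions on every imitated request.

\begin{theorem}\label{affine}
Let $1\le p\le\infty$ and $d\ge10$. There are three affine subspaces of $\ell_p^d$ for which no algorithm is $\rho$-competitive with $\rho=d^{1-1/p}/40$.
\end{theorem}
\begin{proof}
Put $k=\lfloor d/5\rfloor$. Then $k\ge2$ and $k>d/10$, hence $2\rho k^{1/p}<k-1$. In $M=\ell_p^k$ consider the $2^k$ words
$$
\{x(1)=\theta_1\}\cdots\{x(k)=\theta_k\},\qquad\theta_t=\pm1 .
$$
Each has $\lp\le2k^{1/p}$. Choosing the signs as in the preceding proof, we see that every algorithm has $\len\ge k-1$ on one of them. They therefore form a $\rho$-trap. Write its $N=2k$ letters as $K_j=\{h_j=0\}$, where each $h_j$ has the form $x\mapsto x(t)\mp1$. Take $Z$ and $\eps$ from Proposition~\ref{transfer}, and let $D$ bound all the $|h_j|$ on $Z$.

It suffices to work in $Y=\ell_p^{5k}\subset\ell_p^d$. Write its points as $z=(x,v,w)$ with $x\in\R^k$ and $v,w\in\R^N$, and identify $M$ with $\{v=w=0\}$. Define
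$$
A=\Bigl\{z:\ h_j(x)=\frac{v_j}{a_j}+\frac{w_j}{b_j}\text{ for all }j\in[N]\Bigr\},
$$
$B=\{v=0\}$ and $C=\{w=0\}$. Then $\pi_i(z)=L_ir_i\|v\|+L_i\|w\|$.

Let $x\in K_i\cap Z$. Put $v_j=a_jh_j(x)$ for $j>i$ and $w_j=b_jh_j(x)$ for $j<i$, and let the other coordinates of $v$ and $w$ vanish. Since $h_i(x)=0$, the point $z=(x,v,w)$ lies in $A$. By (\ref{products}), both $\dist(x,z)$ and $\pi_i(z)$ are at most $ND/s$.

For an arbitrary $z=(x,v,w)\in A$, we get from (\ref{products}) with $j=i$ and from (\ref{close}) that
$$
\dist(z,K_i)\le\frac{|v_i|}{a_i}+\frac{|w_i|}{b_i}+\|v\|+\|w\|\le\frac2s\,\pi_i(z).
$$
For large $s$ both conditions of Proposition~\ref{transfer} hold, and Lemma~\ref{repeat} finishes the proof.
\end{proof}

\section{Finite spaces and cost functions}\label{finite}

Let $M=\{x_1,\dots,x_N\}$ be a metric space with $N\ge2$. Chasing the sets $K_i=M\setminus\{x_i\}$ is the same as the problem of $N-1$ servers on $M$: the player stands at the only point without a server. The deterministic ratio of this problem is at least $N-1$ for every $M$ \cite{MMS}. For every $N$ there is an $M$ on which the randomized ratio is $\Omega(\log^2N)$ \cite{BCR}. We transfer both bounds to three sets, replacing each point by a cluster of three points as in \cite{GSU}.

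\begin{theorem}\label{three}
Let $\rho$ be smaller than the deterministic (randomized) competitive ratio of the sets $K_1,\dots,K_N$ above. There are a metric space $Y\supset M$ with $3N$ points and sets $A,B,C\subset Y$ which admit a paired $\rho$-trap for deterministic (randomized) algorithms.
\end{theorem}
\begin{proof}
Lemma~\ref{fintrap} gives a $\rho$-trap over $K_1,\dots,K_N$, and Proposition~\ref{transfer} gives a corresponding $\eps$. Let $D$ be the diameter of $M$.

Attach to each $x_j$ two new points $x_j'$ and $x_j''$ by pendant edges of lengths $a_j$ and $b_j$, respectively. Let $Y$ be the resulting space with the shortest path metric, and put
$$
A=\{x_j',x_j'':j\in[N]\},\quad B=M\cup\{x_j'':j\in[N]\},\quad C=M\cup\{x_j':j\in[N]\}.
$$
By (\ref{products}), $\pi_i(x_j')=sq^{i-j}$ and $\pi_i(x_j'')=sq^{j-i}$.

Given $x_j\in K_i$, take $z=x_j'$ if $j>i$ and $z=x_j''$ if $j<i$. Then $\dist(x_j,z)+\pi_i(z)\le2/s$.

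Now let $z\in\{x_j',x_j''\}$ be any point of $A$. If $j\ne i$, then by (\ref{close}),
$$
\dist(z,K_i)\le\dist(z,x_j)=\dist(z,B)+\dist(z,C)\le\pi_i(z)/s .
$$
If $j=i$, then $\pi_i(z)=s$, and $\dist(z,K_i)\le D+1=(D+1)\pi_i(z)/s$. Thus Proposition~\ref{transfer} applies for large $s$.
\end{proof}

\begin{corollary}\label{npoints}
The supremum of the competitive ratios of three sets in an $n$-point metric space is $\Theta(n)$ for deterministic algorithms and $\Theta(\log^2n)$ for randomized ones.
\end{corollary}
\begin{proof}
Use Theorem~\ref{three} with $N=\lfloor n/3\rfloor$ and the spaces of \cite{MMS,BCR}. Add at most two points that belong to no request, and apply Lemma~\ref{repeat}. The upper bounds are those of \cite{BLS,BCLL}.
\end{proof}

A paired trap uses only two kinds of pairs. Each of them can be replaced by a single cost function.

\begin{proposition}\label{functions}
Suppose $A,B,C\subset Y$ admit a paired $\rho$-trap. Then no algorithm is $\rho/4$-competitive for the two cost functions
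$$
f=\dist(\cdot,A)+\dist(\cdot,B),\qquad g=\dist(\cdot,A)+\dist(\cdot,C).
$$
\end{proposition}
\begin{proof}
Suppose there is such an algorithm, with an additive constant $b$. We use it to serve concatenations of the pairs $BA$ and $CA$. When $B$ is requested, we feed it $f$ and obtain a point $y$. We answer $B$, and then $A$, by their points nearest to $y$. The pair $CA$ is treated in the same way using $g$. By the triangle inequality through the points $y$, we pay at most twice the cost of the supposed algorithm.

Conversely, take a path which serves a concatenation $\sigma$ of pairs, and keep only its answers to $A$. The movement does not increase. At a retained point, the value of the relevant function is at most the length of the preceding step of the original path. Hence the optimum for the corresponding word in $f$ and $g$ is at most $2\opt(\sigma)$.

Altogether, $\cost(\sigma)\le\rho\opt(\sigma)+2b$ for all concatenations of pairs. This contradicts Lemma~\ref{repeat}.
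\end{proof}

The functions $f$ and $g$ are convex whenever $A$, $B$ and $C$ are. Together with Theorems~\ref{convex} and~\ref{three} and the bounds quoted in the Introduction, this gives the following result. Its deterministic bound for finite spaces was already proved in \cite{BR}.

\begin{corollary}\label{twofun}
In every normed space of dimension $d\ge3$, the worst competitive ratio for two convex cost functions is $\Theta(d)$. On $n$-point metric spaces, the worst ratio for two cost functions is $\Theta(n)$ for deterministic and $\Theta(\log^2n)$ for randomized algorithms.
\end{corollary}

\section{Examples}\label{examples}

The number three cannot be lowered. We include the standard doubling argument for completeness.

\begin{example}\label{two}
For any two sets there is a deterministic $6$-competitive algorithm.
\end{example}
\begin{proof}
An immediate repetition of a request can be ignored. The word is then a prefix of an alternating sequence, which is determined by its first letter. Let $c_t$ be the optimal cost of the prefix with $t$ letters; this is nondecreasing in $t$. For each integer $k$ fix a path $P_k$ from $o$ of length at most $2^k$ which serves all the prefixes with $c_t\le2^k$. If there are infinitely many of them, $P_k$ exists by a diagonal argument.

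Stay at $o$ while $c_t=0$. If $2^{k-1}<c_t\le2^k$, answer by the $t$-th point of $P_k$. Charging each change of path as a return to $o$, we pay at most $2^k+2\sum_{j<k}2^j=3\cdot2^k<6c_t$.
\end{proof}

Nor can the polytope in Theorem~\ref{convex} be replaced by a third hyperplane.

\begin{example}\label{hyper}
For any three affine hyperplanes in a Euclidean space the competitive ratio is at most $3$.
\end{example}
\begin{proof}
Let $V$ be the span of the three normal vectors. The orthogonal projection onto $V$ maps each hyperplane into itself and does not increase lengths. Hence $\opt$ is attained inside $V$, and $\CR(V)\le3$ by (\ref{known}).
\end{proof}

\section{Appendix}\label{appen}

Here we prove the two compactness statements used above. The second is a form of Yao's minimax principle.

\begin{lemma}\label{fintrap}
Let $\mathcal R$ be a family of subsets of a finite metric space, and let $\rho$ be smaller than its competitive ratio. Then there is a $\rho$-trap with letters in $\mathcal R$.
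\end{lemma}
\begin{proof}
Suppose not. Then for every $T$ some algorithm satisfies $\len(\sigma)\le\rho\lp(\sigma)+1$ for all words with at most $T$ letters. The deterministic algorithms form a countable product of finite sets, and the randomized ones are the probability measures on this product. Both spaces are compact, and $\len(\sigma)$ is continuous on them for each $\sigma$. A cluster point of our algorithms satisfies the inequality for all words. If $D$ is the diameter of the space, then $\cost\le\len+D$ and $\lp\le\opt+D$. The cluster point is therefore $\rho$-competitive, which is a contradiction.
\end{proof}

\begin{lemma}\label{minimax}
Let $X$ be a finite-dimensional normed space and let $\rho<\CR(X)$. There are $\gamma>0$ and a random word of closed convex subsets of $X$, taking finitely many values, such that {\rm(\ref{yao})} holds for every algorithm.
\end{lemma}
\begin{proof}
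First we find a finite set $\FF$ of words, closed under taking prefixes, on which no algorithm satisfies $\cost\le\rho\opt$ throughout. Suppose there is none. If an algorithm satisfies this inequality for $\sigma$, then its last answer to $\sigma$ lies in the closed ball of radius $\rho\opt(\sigma)$ about $0$. The product of these balls over all words is compact. In this product, the requirement that the coordinates indexed by the prefixes of $\sigma$ serve $\sigma$ at a cost at most $\rho\opt(\sigma)$ defines a closed set. By our supposition, these sets have the finite intersection property. A common point is an algorithm showing that $\CR(X)\le\rho$, which is a contradiction.

Let $U\subset\R^{\FF}$ consist of those vectors $u$ for which some algorithm satisfies
$$
\cost(\sigma)-\rho\opt(\sigma)\le u_\sigma\quad\text{for all }\sigma\in\FF .
$$
The set $U$ is nonempty. It is convex, since the requests are convex and algorithms can be averaged. It is closed, since bounded costs confine the finitely many relevant answers to a compact set. As $0\notin U$, there are $\mu\in\R^{\FF}$ and $\gamma>0$ such that $\langle\mu,u\rangle\ge\gamma$ on $U$. Increasing a coordinate does not lead out of $U$, hence $\mu\ge0$. After normalization, $\mu$ is the required distribution.
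\end{proof}

\begin{thebibliography}{AGGT}

\bibitem[AGGT]{AGGT} C. J. Argue, A. Gupta, G. Guruganesh and Z. Tang, \emph{Chasing convex bodies with linear competitive ratio}, Proc. SODA 2020.

\bibitem[BLS]{BLS} A. Borodin, N. Linial and M. Saks, \emph{An optimal on-line algorithm for metrical task system}, J. ACM \textbf{39} (1992), 745--763.

\bibitem[BCR]{BCR} S. Bubeck, C. Coester and Y. Rabani, \emph{The randomized $k$-server conjecture is false!}, Proc. STOC 2023; arXiv:2211.05753.

\bibitem[BCLL]{BCLL} S. Bubeck, M. B. Cohen, J. R. Lee and Y. T. Lee, \emph{Metrical task systems on trees via mirror descent and unfair gluing}, Proc. SODA 2019.

\bibitem[BLLS]{BLLS} S. Bubeck, Y. T. Lee, Y. Li and M. Sellke, \emph{Competitively chasing convex bodies}, Proc. STOC 2019; arXiv:1811.00887.

\bibitem[BR]{BR} S. Bubeck and Y. Rabani, \emph{Parametrized metrical task systems}, Proc. APPROX/RANDOM 2020; arXiv:1904.03874.

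\bibitem[C]{C} N. Christianson, \emph{A linear lower bound for convex body chasing in every norm}, arXiv:2610.32670.

\bibitem[FL]{FL} J. Friedman and N. Linial, \emph{On convex body chasing}, Discrete Comput. Geom. \textbf{9} (1993), 293--321.

\bibitem[GSU]{GSU} J. Gan, X. Sun and S. W. Umboh, \emph{Improved algorithms and lower bounds for parametrized metrical service systems}, arXiv:2607.07098.

\bibitem[KM]{KM} E. Kopeck\'a and V. M\"uller, \emph{A product of three projections}, Studia Math. \textbf{223} (2014), 175--186.

\bibitem[MMS]{MMS} M. S. Manasse, L. A. McGeoch and D. D. Sleator, \emph{Competitive algorithms for server problems}, J. Algorithms \textbf{11} (1990), 208--230.

\bibitem[P]{P} A. Paszkiewicz, \emph{The Amemiya--Ando conjecture falls}, arXiv:1203.3354.

\bibitem[S]{S} M. Sellke, \emph{Chasing convex bodies optimally}, Proc. SODA 2020; arXiv:1905.11968.

\end{thebibliography}

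\end{document}
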